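# A proof of the Gastineau–Togni conjecture on (1,1,1,3)-packing edge-colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected subcubic graph other than the Petersen graph and the Tietze graph has a proper 4-edge-colouring in which the edges of the fourth colour are pairwise at distance at least four. This settles a conjecture of Gastineau and Togni. The fourth colour class can simultaneously be taken to have the minimum possible size. Distance four cannot be replaced by five, even if finitely many further exceptions are allowed. The proof does not use a computer.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. The distance between two edges is their distance in the line graph. An *$(s_1,\dots,s_k)$-packing edge-colouring* is a partition of the edge set into classes $E_1,\dots,E_k$ such that distinct edges of $E_i$ are at distance greater than $s_i$. The *Tietze graph* is obtained from the Petersen graph by replacing one vertex with a triangle.

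**Conjecture** (Gastineau and Togni [4, Conjecture 1]; see also [5]). Every connected cubic graph other than the Petersen graph and the Tietze graph is $(1,1,1,3)$-packing edge-colourable.

The two exceptions are necessary: each needs two edges of the fourth colour, and in each any two edges are at distance at most 3 [4, 5]. To my knowledge, the best previous results are the following.

- Payan [8], and Fouquet and Vanherpe [1], proved that every subcubic graph is $(1,1,1,2)$-packing edge-colourable.
- Gastineau and Togni [4] obtained $(1,1,1,3,3)$-colourings of cubic graphs with a 2-factor. They verified the conjecture by computer up to 22 vertices, and for certain graphs of oddness 2 or 4.
- J. Hou, T. Wang and X. Yang [6] proved the conjecture for claw-free cubic graphs.

We prove the conjecture in a stronger form. The *resistance* $r(G)$ of a subcubic graph $G$ is the least number of edges whose deletion leaves a 3-edge-colourable graph.

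**Theorem.** *Let $G$ be a connected subcubic graph other than the Petersen graph and the Tietze graph. Then there is a set $D$ of exactly $r(G)$ edges, pairwise at distance at least 4, such that $G-D$ is 3-edge-colourable.*

Section 8 gives infinitely many connected cubic graphs with no $(1,1,1,4)$-packing edge-colouring.

**Method.** The strategy comes from the proof by X. Hou, X. Liu and X. Wang [7] that connected subcubic graphs other than the Petersen graph have packing $(1,1,2,2)$ vertex colourings. They take a maximum partial colouring, isolate the obstruction to spreading out the uncoloured elements, and move it by switches that preserve maximality. An obstruction that survives all switches determines the graph.

In our setting the uncoloured edges move along disjoint odd cycles, a structure due to Fouquet and to Steffen (see [2, 9]). We show that the only obstruction is a *locked* pair of these cycles (Sections 3 and 4). We then switch locked pairs until the exceptional graphs are forced (Sections 5–7).

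## 2. Systems of odd cycles

Fix a connected subcubic graph $G$ and put $r=r(G)$. Two edges *conflict* if their distance is at most 3, that is, if an end of one is within distance 2 of an end of the other. A set $D$ as in the Theorem is *good*.

A *colouring* is a proper partial edge-colouring with three colours, denoted $\alpha,\beta,\gamma$ in some order. It is *optimal* if exactly $r$ edges are uncoloured. An *$(\alpha,\beta)$-chain* is a component, possibly a single vertex, of the spanning subgraph formed by the colours $\alpha,\beta$. The next two lemmas are known [2, 9]; we include their short proofs.

**Lemma 1.** *If $X\subseteq V(G)$ and $G-X$ has a colouring with $s$ uncoloured edges, then $|X|+s\ge r$.*

*Proof.* It suffices to show that a deleted vertex $v$ can be restored at the cost of at most one uncoloured edge. Every neighbour of $v$ misses a colour. So the claim is clear unless $v$ has three neighbours and all miss only the same colour $\alpha$. In that case swap the colours on the $(\alpha,\beta)$-chain starting at one of them. Now one neighbour misses $\beta$ and another misses $\alpha$, so two edges at $v$ can be coloured. ∎

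Let $uv$ be uncoloured in an optimal colouring. Its ends miss no common colour. If $u$ misses $\alpha$ and $v$ misses $\beta$, then the $(\alpha,\beta)$-chain starting at $u$ ends at $v$, since otherwise a swap would let us colour $uv$. Together with $uv$, this chain forms an odd cycle, called a *Kempe cycle* of $uv$.

**Lemma 2.** *In an optimal colouring, Kempe cycles of distinct uncoloured edges are vertex-disjoint.*

*Proof.* An uncoloured edge can slide along its Kempe cycle: give it the colour of the next edge, and uncolour that edge. Suppose that Kempe cycles $C_e$ and $C_f$ of $e$ and $f$ meet. Slide $e$ until it first has an end $v$ on $C_f$. Then $C_f$ is still a Kempe cycle of $f$, so we can slide $f$ until it is also incident with $v$. Deleting $v$ contradicts Lemma 1. ∎

A *system* consists of:

- $r$ vertex-disjoint odd cycles, each assigned a colour called its *type*;
- a colouring of all edges not on these cycles, in which every such edge incident with a cycle has the type of that cycle as its colour.

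By Lemma 2, choosing one Kempe cycle for each uncoloured edge of an optimal colouring gives a system. Conversely, each cycle of a system can be coloured with the two colours other than its type after deleting any one of its edges or vertices. So it suffices to find a system in which we can choose pairwise non-conflicting edges, one on each cycle.

Fix a system; "cycle" will refer to its cycles. For a vertex $v$ on a cycle, its *partner* $v^*$ is the other end of the non-cycle edge at $v$, if there is one. We call $v$:

- *strong* if $v^*$ lies on another cycle, in which case the edge $vv^*$ is a *contact*;
- *weak* if $v^*$ lies on no cycle but has a neighbour on another cycle;
- *free* otherwise.

An edge of a cycle is *free* if both its ends are free.

Cycles joined by a contact have the same type. If a vertex lies on no cycle, its neighbours on cycles lie on cycles of distinct types. A weak vertex $v$ on a cycle of type $\gamma$ is *$\beta$-weak* if $v^*$ has a neighbour on a cycle of type $\beta$. It is *double* if it is both $\alpha$-weak and $\beta$-weak, and *simple* otherwise.

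Considering paths of length at most two shows that edges $e,f$ of distinct cycles $C,C'$ conflict if and only if one of the following holds.

**(I)** There is a contact $xy$, with $x\in C$ and $y\in C'$, such that $d_C(x,e)+d_{C'}(y,f)\le1$.

**(II)** The edges $e$ and $f$ have weak ends with the same partner.

Here $d_C(x,e)$ is the distance along $C$ from $x$ to the nearer end of $e$.

## 3. Alternating paths

Let $C$ have type $\gamma$, and fix $\alpha\ne\gamma$. The *$\alpha$-link* of $v\in C$ is the maximal path starting at $v$ that consists of non-cycle edges coloured $\alpha$ or $\gamma$. It may be trivial. Its interior vertices lie on no cycle. The link of a strong vertex is its contact.

For $m\in C$, let $N_m$ be the perfect matching of the path $C-m$. Define a path $T(m)$ as follows. Start with the $\alpha$-link of $m$. Whenever a link arrives at another vertex of $C$, follow the edge of $N_m$ there, and then the next $\alpha$-link. Let $\tau(m)$ be the last vertex of $T(m)$. No other vertex of $T(m)$ lies on a cycle different from $C$.

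**Lemma 3.** *Let $m,x,m'$ be consecutive vertices of $C$.*

*(a) If $x$ is strong, then $\tau(m)$ lies on the same cycle as $x^*$.*

*(b) If $x$ is $\beta$-weak, then $T(m)$ traverses the edge $m'x$ from $m'$ to $x$, and $\tau(m)=\tau(m')$. In particular, the $\alpha$-link of $m$ ends at another vertex of $C$.*

*Proof.* Colour $N_m$ with $\alpha$, leave $mx$ uncoloured, and colour the rest of $C$ with $\beta$. If $\tau(m)$ lies on another cycle, delete $\tau(m)$. In each part we delete one more vertex, from a further cycle. We colour the cycles other than $C$, leaving one edge uncoloured on each cycle that has lost no vertex. The numbers of deleted vertices and uncoloured edges then sum to $r$.

(a) Suppose the assertion fails. Then $x\notin T(m)$, since otherwise $T(m)$ would end at $x^*$. Delete $x^*$, so that $x$ misses $\gamma$. The $(\alpha,\gamma)$-chain starting at $m$ is contained in $T(m)$, so it avoids $x$. Swap it and colour $mx$ with $\gamma$. This contradicts Lemma 1.

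(b) Delete the neighbour of $x^*$ that lies on a cycle of type $\beta$, and recolour $xx^*$ with $\beta$. That cycle does not meet $T(m)$, because of its type. Now $x$ misses $\gamma$. The $(\alpha,\gamma)$-chain starting at $m$ is an initial segment of $T(m)$, and as in (a) it must end at $x$. Its last edge is $m'x$.

Thus $T(m)$ consists of a path $Q$ from $m$ to $m'$, the edge $m'x$, and a path $R$ starting at $x$. Since $N_{m'}=N_m-m'x+mx$, the path $T(m')$ consists of $Q$ reversed, the edge $mx$, and $R$. (This is a rotation in the manner of Pósa.) Hence $\tau(m)=\tau(m')$. ∎

A *port* is a simple weak vertex with a free neighbour along its cycle.

**Lemma 4.** *Along a cycle, a weak vertex has no strong neighbour, and two adjacent weak vertices are both simple. A cycle with $j$ simple weak vertices has at least $\min(j,2)$ ports.*

*Proof.* By Lemma 3(b), a neighbour of a $\beta$-weak vertex is neither strong nor $\alpha$-weak. This gives the first sentence.

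Suppose all vertices of a cycle $C$ are weak. Then they are all $\beta$-weak for one colour $\beta$. By Lemma 3(b), the $\alpha$-links pair up the vertices of the odd cycle $C$, which is impossible.

So every maximal run of weak vertices is flanked by free vertices. A run with at least two vertices has two ports as its ends, and a simple weak vertex forming a run by itself is a port. ∎

## 4. Reduction to a locked pair

A cycle is *rich* if it has at least two simple weak vertices. An edge $e$ of a cycle $C$ is *safe* if it has no strong end and, for each other cycle $C'$, at most one vertex $x\in C$ with $d_C(x,e)=1$ has its partner on $C'$. By Lemma 4, an edge joining a port to a free neighbour is safe.

A cycle that is not rich is *easy* if it has a safe free edge, and *hard* otherwise. A *gap* of a cycle is a nonempty maximal run of non-strong vertices.

**Lemma 5.** *Let $C$ be hard.*

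*(a) $C$ has at least two strong vertices. For each strong vertex $t$, some edge of $C$ avoids $t$ and has no weak end.*

*(b) The partners of all strong vertices of $C$ lie on one cycle, called the* mate *of $C$.*

*(c) Every gap is one free vertex, two free vertices, or a path $m_0wm_1$ with $m_0,m_1$ free and $w$ a port.*

*Proof.* No free edge is safe, so each free edge is flanked by two distinct strong vertices. By Lemma 4, no two weak vertices of $C$ are adjacent along $C$.

Since $C$ is odd, it has two consecutive vertices $a,b$ that are both free or both non-free. In the second case both are strong. Either way, $C$ has at least two strong vertices. The edge $ab$ proves (a) unless $t\in\{a,b\}$. If, say, $t=a$, take the other edge of $C$ at $b$, which has no weak end by Lemma 4.

For (b) and (c), let $x,x'$ be successive strong vertices. If they are adjacent, their partners lie on the same cycle by Lemma 3(a). If the gap between them contains a free edge, then it consists of that edge, and the partners lie on the same cycle because the edge is not safe.

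Otherwise the gap is $m_0w_1m_1\dots w_jm_j$, with the $m_i$ free and the $w_i$ weak. At most one $w_i$ is simple, so we can name the colours so that all $w_i$ are $\beta$-weak. Lemma 3 gives $\tau(m_0)=\dots=\tau(m_j)$, and this vertex lies both on the cycle of $x^*$ and on the cycle of $x'^*$. This proves (b).

That cycle has type $\gamma$. If some $w_i$ were double, Lemma 3(b) would place $\tau(m_i)$ on a cycle of type $\alpha$. So all $w_i$ are simple, and $j\le1$. ∎

A *pair* consists of two hard cycles joined by a contact; each is then the mate of the other. A pair $C,C'$ is *locked* if:

- it contains at most one weak vertex in total; and
- any edges $e$ of $C$ and $f$ of $C'$ without weak ends conflict.

**Proposition 6.** *If some system has no locked pair, then $G$ has a good set.*

*Proof.* A *unit* is a rich cycle, or a pair in which both cycles have a weak vertex. Fix two ports in each unit. They have distinct partners, since they lie on cycles of the same type. Each vertex is the partner of at most two ports. By Hall's theorem, we can select one port from each unit so that the selected ports have distinct partners.

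Now choose edges in three rounds.

1. At each selected port, choose the edge to a free neighbour. On each easy cycle, choose a safe free edge. All these edges are safe.
2. Let $C$ be a hard cycle whose mate received an edge $f$ in round 1. At most one vertex $y$ at distance 1 from $f$ along the mate has its partner on $C$. By Lemma 5(a), choose an edge of $C$ with no weak end, avoiding $y^*$ if $y$ exists.
3. The remaining cycles form pairs, each with at most one weak vertex. These pairs are not locked, so in each we can choose two non-conflicting edges without weak ends.

Every cycle receives exactly one edge. The only weak ends of chosen edges are the selected ports, so (II) never holds. Condition (I) requires one of the two edges to have a strong end. Such an edge was chosen on a hard cycle in round 2 or 3, and the other edge must lie on its mate. Those rounds exclude this conflict. ∎

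## 5. Switching, and the model of a locked pair

Let $xy$ be a contact between cycles $C\ni x$ and $C'\ni y$ of type $\gamma$, and fix $\alpha\neq\gamma$. Write $x^\pm,y^\pm$ for the neighbours of $x,y$ along their cycles. The *inner edges* for this contact are the edges of the perfect matchings of the paths $C-\{x^-,x,x^+\}$ and $C'-\{y^-,y,y^+\}$, which may be empty.

The following operation is our switch. Related recolourings of neighbouring odd cycles appear in [3].

**Lemma 7.** *The path that starts at $x^+$ and alternately follows $\alpha$-links and inner edges ends at $x^-$. With $x^-xx^+$ it forms a cycle $K_x$. There is likewise a cycle $K_y$, and replacing $C,C'$ by $K_x,K_y$ gives the cycles of a new system.*

*Proof.* Colour the inner edges, $xx^-$ and $yy^-$ with $\alpha$. Leave $xx^+$ and $yy^+$ uncoloured. Colour the rest of $C\cup C'$ with $\beta$, and recolour $xy$ with $\beta$. Colour all but one edge of every other cycle. This colouring is optimal, and the other cycles are Kempe cycles in it.

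The vertex $x$ misses $\gamma$ and $x^+$ misses $\alpha$. So $xx^+$ has a Kempe cycle $K_x$ in the colours $\alpha,\gamma$, and it contains $x^-xx^+$. Similarly we obtain $K_y$. By Lemma 2, these cycles are disjoint from each other and from the other cycles of the system. Hence they have the stated form. ∎

Now let $C,C'$ be locked. Name the colours so that its weak vertex, if any, is $\beta$-weak. From now on, "link" means $\alpha$-link.

**Lemma 8.** *If $m_0wm_1$ is a gap of $C$ with $w$ weak, then a link joins $m_0$ to $m_1$.*

*Proof.* By Lemma 3(b), $T(m_0)$ begins with a path $Q$ from $m_0$ to $m_1$ that avoids $w$. Each vertex of $C$ on $Q$ is an end of a link with both ends on $C$, so it is free. It therefore suffices to show that $N_{m_0}$ contains no free edge.

Let $e$ be a free edge of $C$. By (I), it conflicts with at most four edges of $C'$. As the pair is locked and $C'$ has no weak vertex, $C'$ is a triangle. Thus $C$ has at most three strong vertices, and one of the two that flank $e$ also flanks the gap $m_0wm_1$. The matching $N_{m_0}$ matches this vertex to its neighbour outside that gap, which is an end of $e$. So $e\notin N_{m_0}$. ∎

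We define the *model* of the locked pair. If there is a gap $m_0wm_1$, contract it to one vertex, regard this vertex as free, and give it the link of $w$. Call the two resulting odd cycles $A$ and $B$. Write $P(u)=v$ when a link joins distinct vertices $u,v$ of the model. Then $P$ is a matching containing all contacts.

The model has the following properties.

**(M1)** Every vertex is strong or free. There are at least two contacts, and no three consecutive vertices are free.

**(M2)** Any edge of $A$ and any edge of $B$ satisfy (I), with distances measured in $A$ and $B$.

**(M3)** For each contact $xy$, the maximal path starting at $x^+$ that alternates between $P$ and the inner edges ends at $x^-$. The same holds for $y$.

Property (M1) follows from Lemma 5. Property (M2) holds because edges of the model correspond to edges without weak ends, and contraction does not increase distances. Property (M3) follows from Lemmas 7 and 8. Indeed, for any contact, exactly one of $m_0w,wm_1$ is an inner edge. If it is $wm_1$, a switched cycle that meets the gap traverses it in the order $m_0,m_1,w$, or in reverse, and uses the link of $w$. The other case is symmetric. So the gap behaves as a single vertex.

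By (M1) and (M3), $P$ is a perfect matching. Let $H$ be the cubic multigraph $A\cup B\cup P$. We record two further consequences.

**(M4)** For a contact $xy$, neither $P(x^+)$ nor $P(x^-)$ lies in $\{y^+,y^-\}$.

**(M5)** If one cycle has a free edge, the other is a triangle.

Here (M4) follows from (M3). For (M5), and for later use, note that an edge $e$ satisfies (I) with at most four edges through each strong end of $e$. It does so with at most two edges through each strong vertex at distance 1 from $e$.

A contact is *spanning* if its two switched cycles, read in $H$, cover $V(H)$. In that case the switched cycles in $G$ contain all vertices of $C\cup C'$ and all vertices of their links.

## 6. Models with a free vertex

**Lemma 9.** *If the model has a free vertex, then, up to exchanging $A$ and $B$, one of the following holds.*

*(a) $|A|=|B|=5$, and $H$ is the Petersen graph.*

*(b) $|A|=9$, $|B|=3$, and $H$ is the Tietze graph or the truncated tetrahedron.*

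*(c) $|A|=7$, $|B|=5$, and $H$ is the Tietze graph.*

*(d) $|A|=9$, $|B|=5$, all vertices of $B$ are strong, and $H$ is the Petersen graph with two vertices replaced by triangles.*

*In each case there is a spanning contact. In (d), it can be chosen so that both switched cycles have length 7 in $H$.*

*Proof.* **Case 1: one cycle, say $B$, is a triangle.**

By (M4), no two strong vertices of $A$ are consecutive, and $P$ matches the free vertices of $A$ among themselves. Every gap has one or two vertices. With two contacts, the odd cycle $A$ would have three free vertices, which is impossible. So there are three contacts, and the gap sizes are $1,1,2$ or $2,2,2$.

For strong $x\in A$, the path in (M3) cannot enter $B$, since it would stop there. Hence it uses only free inner edges.

For gap sizes $1,1,2$, label $A$ cyclically by $\mathbb Z_7$ with $0,2,4$ strong. The contacts at $0$ and $2$ have no free inner edge. They force $P(1)=6$ and $P(1)=3$ respectively, a contradiction.

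For gap sizes $2,2,2$, label $A$ by $\mathbb Z_9$ with $0,3,6$ strong. For each strong $x$, (M3) gives
$$P(x-1)=x+1\qquad\text{or}\qquad\{P(x-1),P(x+1)\}=\{x+4,x+5\}.$$
The first alternative at one strong vertex excludes the second at the other two. So the same alternative holds at all three.

The first alternative gives the chords $81,24,57$, and $H$ is the truncated tetrahedron. The second gives $15,27,48$, and $H$ is the Tietze graph. Switching at $0$ gives, respectively,
$$(0,1,8),\ (0^*,3^*,3,2,4,5,7,6,6^*)\qquad\text{or}\qquad(0,1,5,4,8),\ (0^*,3^*,3,2,7,6,6^*).$$
This contact is spanning, and (b) holds.

**Case 2: both cycles have length at least 5.**

By (M5) there is no free edge. Let $m$ be any free vertex, say on $A$, and let $p',p,m,q,q'$ be consecutive on $A$. Then $p,q$ are strong. Applying (M2) to $mq$ gives $|B|\le4+2+2$. Thus:

(1) If one cycle has a free vertex, the other has length 5 or 7.

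Define $z\in B$ as follows. If $P(m)\in B$, put $z=P(m)$, which is free. Otherwise $P(m)$ is a free vertex of $A$, and the perfect matching $N_m$ of $A-m$ matches it to a strong vertex $v$. In that case put $z=v^*$. We claim:

(2) The vertex $z$ is adjacent along $B$ to neither $p^*$ nor $q^*$.

(3) If $p',q'$ are strong, then $z\notin\{p'^*,p^*,q^*,q'^*\}$.

For (2), it suffices by symmetry to consider $q^*$, and we may assume $z\ne q^*$. The inner edges on $A$ for the contact $qq^*$ are $N_m-qq'$. So the path of (M3) starting at $m$ reaches $z$, and it cannot stop at a neighbour of $q^*$. Statement (3) holds because $p'p,qq'\in N_m$.

*Step 1: $|B|\ne7$.*

Suppose $|B|=7$, and label $B$ cyclically by $\mathbb Z_7$ with $q^*=0$. By (M2) for $mq$, each of the edges $23,34,45$ contains $p^*$ or $q'^*$. So $q'$ is strong, and $\{p^*,q'^*\}$ is one of
$$\{2,4\},\quad\{3,4\},\quad\{3,5\}.$$
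Symmetrically, $p'$ is strong, and $\{q^*-p^*,\,p'^*-p^*\}$ is one of these sets. Reflecting $B$, assume $p^*\in\{2,3\}$.

If $p^*=2$, then $q'^*=4$ and $p'^*=5$, and (2) and (3) exclude every value of $z$. So $p^*=3$, $q'^*\in\{4,5\}$ and $p'^*\in\{5,6\}$. Now (2) and (3) force
$$z=5,\qquad(p'^*,p^*,q^*,q'^*)=(6,3,0,4).$$
Since $m$ was arbitrary, we obtain:

(4) Each free vertex of $A$ has two strong vertices immediately on each side. Their four partners, in order, form an arithmetic progression with difference $\pm3$.

Suppose first that $P(m)=5\in B$. Then $|A|\le7$ by (1). If $|A|=5$, the edge $12$ of $B$ is free, a contradiction. If $|A|=7$, let $a,b$ be the two remaining vertices of $A$; they are adjacent. The matching $P$ pairs up $a,b,1,2$. At least one of $a,b$ is strong, so $P$ matches $\{a,b\}$ to $\{1,2\}$. This contradicts (M4).

So $m'=P(m)$ lies on $A$. The vertex $5$ is then strong, as is at least one of $1,2$. Hence $A$ has at least six strong and two free vertices. By (1), $B$ has no free vertex, so $A$ has seven strong vertices. By (4) it has at most three free vertices, and therefore $|A|=9$.

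Write $A=(p',p,m,q,q',a_1,a_2,a_3,a_4)$. Reversing $A$ and relabelling $B$ by $i\mapsto3-i$ if necessary, assume $m'\in\{a_1,a_2\}$. Then $v$ is the other one of $a_1,a_2$. Applying (4) at $m'$ gives $v^*-q'^*=\pm3$. But $v^*=z=5$ and $q'^*=4$, a contradiction.

Thus, whenever one cycle has a free vertex, the other has length 5.

*Step 2: both cycles have a free vertex.*

Now $|A|=|B|=5$. Suppose $P$ matches two vertices $m,m'$ of $A$. Write $A=(a,b,m,c,m')$, with $a,b,c$ strong. For both $m$ and $m'$ we have $z=c^*$. By (2) and (M4), the vertices $a^*,b^*,c^*$ are pairwise non-adjacent on a 5-cycle, which is impossible.

So $P$ matches $A$ to $B$. Every edge of $A$ has a strong end, so by (M4) its ends are matched to non-adjacent vertices. Hence $H$ is the Petersen graph. For any contact $xy$, the vertices $P(x^\pm)$ are the ends of one inner edge, and $P(y^\pm)$ are the ends of the other. The contact is spanning, and (a) holds.

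*Step 3: $B$ has no free vertex.*

Now $|B|=5$, and $A$ has five strong vertices and two or four free vertices.

Suppose that for some free $m$ the vertices $p^*,q^*$ are adjacent. Label $B$ by $\mathbb Z_5$ with $q^*=0$ and $p^*=1$. By (M2), $p',q'$ are strong, with $q'^*\in\{2,3\}$ and $p'^*\in\{3,4\}$. By (2), $z=3$. So $q'^*=2$ and $p'^*=4$ by (3), and the fifth strong vertex $s$ of $A$ has $s^*=3$.

The path $A-\{p',p,m,q,q'\}$ has an even number of vertices, exactly one strong vertex, and no free edge. So it has two vertices, and $s$ is adjacent to $p'$ or $q'$. This contradicts (M4).

Hence $p^*,q^*$ are non-adjacent for every free $m$. Together with (M4), this shows that $A$, $B$ and the contacts form a subdivision of the Petersen graph. Moreover, (2) forces $z\in\{p^*,q^*\}$, which means $P(m)\in\{p',q'\}$. So each matched pair of free vertices forms a triangle with the strong vertex between them.

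Thus $H$ is the Petersen graph with one or two vertices replaced by triangles. As there is no free edge, we can label the strong vertices of $A$ cyclically as $s_0,\dots,s_4$ so that the triangles are at $s_1$, or at $s_1$ and $s_3$. Switching at $s_0$ gives the cycles
$$(s_0,s_1,s_1^*,s_4^*,s_4)\qquad\text{and}\qquad(s_0^*,s_2^*,s_2,s_3,s_3^*),$$
where each replaced vertex is expanded into a path through its whole triangle. This contact is spanning, and (c) or (d) holds. In (d), both cycles have length 7. ∎

## 7. Proof of the Theorem

Assume that $G$ has no good set. Then $r>0$, and by Proposition 6 **every** system has a locked pair. We must show that $G$ is the Petersen graph or the Tietze graph.

**Lemma 10.** *If the model of some locked pair has no free vertex, then $G$ is the Petersen graph.*

*Proof.* Since $G$ is connected, it consists of two $n$-cycles $A,B$ and a perfect matching between them. In particular $r=2$. By (M4), $n\ge5$, and if $n=5$ then $G$ is the Petersen graph. Suppose $n\ge7$. By (M2), $n\le12$. Note that $G$ has no triangle.

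Switch at any contact $xy$, with $x\in A$. For some $t\ge1$, the cycle $K_x$ uses $t$ inner edges of $B$ and $t-1$ inner edges of $A$, so it has length $4t+1$. The symmetric statement holds for $K_y$.

The new system has just these two cycles, so they form a locked pair. They have the same type, so there is no weak vertex. By Lemma 9, either this pair has no free vertex, or it falls under (a) or (d).

*Cases (a) and (d) are impossible.* By symmetry assume $|K_x|=5$. Let $uu'$ be its inner edge on $B$, so that $u,u'$ are the original partners of $x^\pm$. We claim that $u$ or $u'$ is adjacent along $B$ to $y^+$ or $y^-$.

In case (a), $K_y$ meets $B$ only in $y,y^\pm$. By (M5), one of $u,u'$ is strong in the new system, and the claim follows. In case (d), both $u,u'$ are strong in the new system, so both vertices flanking $uu'$ along $B$ lie on $K_y$. These two vertices do not lie on a common inner edge, and $K_y$ uses only one inner edge of $B$. Again the claim follows.

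So we can label $B$ by $\mathbb Z_n$ with $y=0$ and $\{u,u'\}=\{2,3\}$. In the original system, consider the edge of $A$ whose ends have partners $0$ and $2$. It conflicts with the six edges of the path $-2,-1,\dots,4$, and with at most two other edges of $B$. Hence $n=7$.

In case (a), the four vertices outside $K_x\cup K_y$ are then the ends of one inner edge of $A$ and one inner edge of $B$. They are matched to each other, contrary to (M4). In case (d), $K_x\cup K_y$ covers all 14 vertices. So every link of the new system is a single edge, and $G$ is the graph in Lemma 9(d). That graph has a triangle, a contradiction.

*The remaining case.* For every contact, the switched pair therefore has no free vertex. So $K_x,K_y$ cover $G$, both have length $n$, and every other edge joins $K_x$ to $K_y$. Since $n\equiv1\pmod4$, we have $n=9$.

Label $B$ by $\mathbb Z_9$, and let partners refer to the original system. The edges $\{y+1,y+2\}$ and $\{y-1,y-2\}$ lie on neither switched cycle, while $y\pm1\in K_y$. So the two inner edges of $B$ on $K_x$ are $\{y+2,y+3\}$ and $\{y-2,y-3\}$. One contains the partner of $x^+$, and the other contains the partner of $x^-$.

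This holds for every $x\in A$. So, orienting $A$ suitably, all nine differences between partners of consecutive vertices lie in $\{2,3\}$. Their sum is divisible by 9, so they are all 2 or all 3. They cannot all be 3, since the partners are distinct. If they are all 2, take four consecutive vertices of $A$ with partners $-2,0,2,4$. The middle edge does not conflict with the edge $56$ of $B$, contrary to (M2). ∎

To finish, choose a system whose cycles have **maximum total length**, and take a locked pair $C,C'$ in it. By Lemma 10, we may assume that its model has a free vertex.

Switch at a spanning contact given by Lemma 9. The new cycles contain all vertices of $C\cup C'$ and of their links, and the other cycles are unchanged. By maximality, every one of these links is a single edge. In particular the pair has no weak vertex. Since $H$ is cubic and $G$ is connected and subcubic, $G=H$.

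The truncated tetrahedron is 3-edge-colourable, so $r>0$ excludes it. In case (d) of Lemma 9, switching gives a system consisting of two 7-cycles. These must form a locked pair, and they have no weak vertex. By Lemma 9 they have no free vertex either. Lemma 10 then says that $G$ is the Petersen graph, although $G$ has 14 vertices. So (d) is impossible.

Hence $G$ is the Petersen graph or the Tietze graph. ∎

## 8. Sharpness

**Proposition 11.** *Infinitely many connected cubic graphs have no $(1,1,1,4)$-packing edge-colouring.*

*Proof.* Let $J$ be the Petersen graph minus a vertex. It is not 3-edge-colourable, by Lemma 1 and the fact that the Petersen graph has resistance 2. It consists of a hexagon and three *terminals*, each adjacent to a different pair of opposite hexagon vertices. For any edge of $J$, the distances from the three terminals to the nearer end of that edge are $1,1,2$ or $0,2,2$. In both cases they sum to 4.

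Take any connected cubic graph on $N$ vertices. Replace each vertex by a copy of $J$, attaching its three edges to the three terminals. In any 4-edge-colouring of the resulting cubic graph, each copy contains an edge of the fourth colour. Choose one such edge in each copy, and give every terminal its distance within the copy to the chosen edge as a weight.

The total weight is $4N$, and the terminals are paired by $3N/2$ connecting edges. Since $4N<3\cdot 3N/2$, the ends of some connecting edge have total weight at most 2. The two corresponding chosen edges are at distance at most 4. ∎
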